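# Tight Kernel Bounds for Degree Sequence Completion Problems in Directed Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bredereck et al. studied how to insert arcs into a digraph so that its degrees match either individual lists or a target degree sequence. For both problems they obtained kernels with $O(\Delta^5)$ vertices, where $\Delta$ bounds the in- and outdegrees of the output digraph. We determine the optimal exponents. The list problem has a kernel with $O(\Delta^4)$ vertices and $O(\Delta^5\log\Delta)$ bits, and the sequence problem has one with $O(\Delta^3)$ vertices and $O(\Delta^4\log\Delta)$ bits. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, the exponents of the bit sizes cannot be lowered. The same holds for the numbers of vertices if the parameter may grow only by a constant factor. We also answer two open questions on degree anonymity in digraphs. The problem is fixed-parameter tractable, and even has a polynomial kernel, with respect to the maximum degree of the *input* digraph, although its number problem is strongly NP-hard.

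## 1 Introduction

Many networks are directed, and it is a natural design task to extend such a network until its degrees meet a specification. Bredereck, Froese, Koseler, Millani, Nichterlein, and Niedermeier [3] investigated three NP-hard problems of this kind:

- In Digraph Degree Constraint Completion (DDConC), every vertex has a list of admissible degrees.
- In Digraph Degree Sequence Completion (DDSeqC), the multiset of all degrees is prescribed.
- In Digraph Degree Anonymity (DDA), every degree that occurs must occur at least $k$ times.

Their main parameter is a bound $\Delta^*$ on the in- and outdegrees of the resulting digraph. Their framework first discards the arcs and solves a *number problem* on the degrees alone. A flow computation turns every numerical solution with more than $2(\Delta^*)^2$ insertions into an actual solution. If the number problem is polynomial-time solvable, then only small solutions remain to be considered, and polynomial kernels follow.

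We ask how small these kernels can be, and whether DDA, to which this kernelization could not be applied, has a polynomial kernel as well.

### 1.1 Related Work

The best previous kernels for DDConC and DDSeqC that we know of are those of [3], with $O((\Delta^*)^5)$ vertices. We know of no earlier lower bounds on their size. The survey [5] gives an overview of the area. For DDA, fixed-parameter tractability with respect to $\Delta^*$ and with respect to $(k,\Delta_D)$ was shown in [3], where $\Delta_D$ is the maximum in- or outdegree of the input. That paper left open whether $\Delta_D$ alone suffices, and whether the number problem is polynomial-time solvable on degree sequences of digraphs.

For undirected graphs, the two-stage approach was developed by Hartung et al. [11], who obtained a polynomial kernel for degree anonymity, and by Froese et al. [9]. Golovach and Mertzios [10] treated prescribed degree sequences. The exchange of equivalent vertices and the use of high-degree dummy vertices come from these papers and from [3]. Our lower bounds use the method of Dell and van Melkebeek [8] and start from a construction of Dell and Marx [7].

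### 1.2 Our Results

In Section 3, we find the exact threshold above which numerical solutions are realizable and provide two further tools. In Sections 4.1 and 4.2, we prove matching upper and lower bounds for DDConC and DDSeqC. The kernel for DDConC refines the marking argument of [3], and the main work lies in showing that it is optimal. The kernel for DDSeqC needs a new idea: a large degree increase can be split between two vertices. In Section 4.3, we answer both questions on DDA. Table 1 summarizes the results.

**Table 1.** Here $\Delta=\Delta^*$ and $\varepsilon>0$ is arbitrary. The kernel lower bounds assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$. Those on vertices concern kernels whose parameter is $O(\Delta)$, as it is in our kernels for DDConC and DDSeqC.

| Problem | Known [3] | New | Reference |
|---|---|---|---|
| DDConC | $O(\Delta^5)$ vertices | $O(\Delta^4)$ vertices, $O(\Delta^5\log\Delta)$ bits | Theorem 5 |
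| | | not $O(\Delta^{4-\varepsilon})$ vertices, not $O(\Delta^{5-\varepsilon})$ bits | Theorem 10 |
| DDSeqC | $O(\Delta^5)$ vertices | $O(\Delta^3)$ vertices, $O(\Delta^4\log\Delta)$ bits | Theorem 12 |
| | | not $O(\Delta^{3-\varepsilon})$ vertices, not $O(\Delta^{4-\varepsilon})$ bits | Theorem 13 |
| DDA (number) | weakly NP-hard | strongly NP-hard | Theorem 14 |
| DDA (digraph) | FPT for $\Delta^*$ and $(k,\Delta_D)$ | FPT and polynomial kernel for $\Delta_D$ | Theorem 16 |

## 2 Preliminaries

**Notation.** Let $[T]=\{1,\dots,T\}$. Tuples $t=(t^-,t^+)$ are added and compared componentwise, and $|t|=t^-+t^+$. A digraph $D=(V,A)$ has $n$ vertices and no loops or parallel arcs. The *degree* of $v$ is $\deg_D(v)=(\deg^-_D(v),\deg^+_D(v))$, its indegree followed by its outdegree. The *block* of $d$ is the set of vertices of degree $d$, and $\lambda_D(d)$ is its size. To *bidirect* a graph means to replace every edge by two opposite arcs.

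An *insertion set* $S$ is a set of pairs $(u,v)\notin A$ with $u\ne v$. The *increment* of $v$ is $\deg_S(v)=\deg_{D+S}(v)-\deg_D(v)$. A vertex is *touched* if its increment is not $(0,0)$.

We write $\Delta$ for $\Delta^*$. As in the algorithms of [3], it is an upper bound on the degrees of solution digraphs that is available with the instance. We assume $\Delta\ge1$, and also $\Delta_D\le\Delta$, since otherwise there is no solution.

**Parameterized Algorithmics.** A *compression* maps an instance in polynomial time to an equivalent instance of some fixed language, with size bounded by a function of the parameter. A *kernel* is a compression into the problem itself. We use the following special case of a theorem of Bodlaender, Jansen, and Kratsch, which builds on [8].

**Theorem 1** ([1, Theorem 6 of the arXiv version]). *Let $L$ be a parameterized problem and $d$ a positive integer. Suppose that for every $T\ge3$, any $T^d$ instances of Clique with the same number $\nu$ of vertices and the same clique size $\gamma$, $2\le\gamma\le\nu$, can be mapped in polynomial time to one instance of $L$ such that*

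- *the parameter is $T\cdot\nu^{O(1)}$, and*
- *the output is a yes-instance if and only if some input is.*

*Then, for every $\varepsilon>0$, $L$ has no compression of size $O(\pi^{d-\varepsilon})$, where $\pi$ is the parameter, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

## 3 The Framework

### 3.1 Bounding the solution size

We first determine when prescribed increments can always be realized. The flow network is the one from [3]. For digraphs without initial arcs, related conditions were given by Burstein and Rubin [4].

**Lemma 2.** *Let $(x_v,y_v)$, $v\in V$, be nonnegative integer tuples with $\deg_D(v)+(x_v,y_v)\le(\Delta,\Delta)$ and*
$$\sum_v x_v=\sum_v y_v=s\ge\Delta(\Delta+1).$$
*Then some insertion set has the increments $(x_v,y_v)$. For every $\Delta\geq 1$, this can fail when $s=\Delta(\Delta+1)-1$.*

*Proof.* Take two nodes $v^+,v^-$ for each vertex. Join the source to $v^+$ with capacity $y_v$, and join $v^-$ to the sink with capacity $x_v$. For each insertable pair $(u,v)$, join $u^+$ to $v^-$ with capacity one. An integral flow of value $s$ gives the desired set. Let $e(X,Y)$ count the insertable pairs in $X\times Y$. By the max-flow min-cut theorem, it suffices to show
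$$y(X)+x(Y)-e(X,Y)\le s\qquad\text{for all }X,Y\subseteq V.$$

If $|Y|>\Delta$, then each $u\in X$ is the tail of at least $|Y|-1-\deg_D^+(u)\ge y_u$ insertable pairs into $Y$. Hence $e(X,Y)\ge y(X)$ and the inequality holds. The case $|X|>\Delta$ is symmetric.

Now let $p=|X|\le\Delta$ and $q=|Y|\le\Delta$, and let $D$ have $a$ arcs from $X$ to $Y$. Then $y(X)\le p\Delta-a$, $x(Y)\le q\Delta$, and $e(X,Y)\ge pq-a-p$. The left-hand side is therefore at most
$$\Delta^2-(\Delta-p)(\Delta-q)+p\le\Delta(\Delta+1).$$

For sharpness, take $\Delta+1$ isolated vertices. Prescribe $(\Delta,\Delta)$ for $\Delta$ of them and $(\Delta-1,\Delta-1)$ for the last. The first $\Delta$ vertices force the last one to have degree $(\Delta,\Delta)$. ∎

### 3.2 Handing over inserted arcs

Let $S$ be an insertion set and $v$ a touched vertex. Call $w$ *blocked for $v$* if $(u,w)\in A$ for some $(u,v)\in S$, or $(w,u)\in A$ for some $(v,u)\in S$.

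**Lemma 3.** *Let $v$ have increment $t$. At most $|t|\Delta_D$ vertices are blocked for $v$. Let $w$ be untouched and not blocked for $v$, and let $(0,0)\le t'\le t$. Then there is an insertion set of size $|S|$ in which $w$ has increment $t'$, $v$ has increment $t-t'$, and all other increments are as in $S$.*

*Proof.* Each of the $|t|$ arcs of $S$ at $v$ blocks at most $\Delta_D$ vertices. Replace $v$ by $w$ in $t'^-$ arcs of $S$ entering $v$ and in $t'^+$ arcs of $S$ leaving $v$. The new arcs are not in $A$, because $w$ is not blocked. They are neither loops nor in $S$, because $w$ is untouched. ∎

We say that $v$ *hands over* $t'$ to $w$.

### 3.3 Composing instances

Both lower bounds start from the construction of Dell and Marx [7], which we state for independent sets. Fix $T,\nu,\gamma$ as in Theorem 1, and put $\kappa=2\gamma$ and $\eta=2T\gamma\nu$.

**Lemma 4.** *From $T^2$ instances of Clique one can compute in polynomial time a graph $H$ with $\eta$ vertices and independence number at most $\kappa$, with equality if and only if some input is a yes-instance.*

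*Proof.* Let the inputs be $F_{a,b}$ for $a,b\in[T]$, all on the vertex set $[\nu]$. The graph $H$ has two sides, each a copy of $[T]\times[\gamma]\times[\nu]$.

Two vertices $(a,c,u)$ and $(a',c',u')$ on the same side are nonadjacent exactly if $a=a'$ and $c\ne c'$. A left vertex $(a,c,u)$ and a right vertex $(b,c',u')$ are nonadjacent exactly if either $c=c'$ and $u=u'$, or $c\ne c'$ and $uu'\in E(F_{a,b})$.

An independent set has at most $\gamma$ vertices on each side. It has $\gamma$ on both sides precisely when it lists the same $\gamma$-clique of some $F_{a,b}$ twice. ∎

## 4 Applications

### 4.1 Digraph Degree Constraint Completion

> **Digraph Degree Constraint Completion (DDConC)**
> **Input:** A digraph $D=(V,A)$, an integer $s\ge 0$, and lists $\tau(v)\subseteq\{0,\dots,r\}^2$ for $v\in V$.
> **Question:** Is there an insertion set $S$ with $|S|\le s$ and $\deg_{D+S}(v)\in\tau(v)$ for all $v$?

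One can always take $\Delta=r$. We discard list entries that are not at most $(\Delta,\Delta)$, and describe the list of $v$ by the set $I(v)$ of increments it allows. The vertex $v$ is *satisfied* if $(0,0)\in I(v)$.

**Theorem 5.** *DDConC has a kernel with $O(\Delta^4)$ vertices, $O(\Delta^4)$ list entries in total, and $O(\Delta^5\log\Delta)$ bits. The kernel does not increase $\Delta$, and its digraph is an induced subdigraph of $D$ unless the instance is decided outright.*

*Proof.* We may assume $s\le n^2$. As in [3], dynamic programming over the vertices and the two partial sums finds all $s'\le s$ for which some choice of allowed increments sums to $(s',s')$. If some such $s'$ is at least $\Delta(\Delta+1)$, we accept by Lemma 2. Otherwise no solution is that large, and we replace $s$ by $\min\{s,\Delta(\Delta+1)\}$. We reject if more than $2s$ vertices are unsatisfied.

For each nonzero $t\le(\Delta,\Delta)$, choose a set $M_t$ of $2s+2\Delta^2$ satisfied vertices that allow $t$, or all of them if there are fewer. For satisfied $v$, let $I'(v)=\{(0,0)\}\cup\{t: v\in M_t\}$. For unsatisfied $v$, let $I'(v)=I(v)$. Let $C$ consist of the unsatisfied vertices and all sets $M_t$. We return $D[C]$ with budget $s$ and allowed increments $I'$.

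A solution of the new instance solves the old one, since all deleted vertices are satisfied. Conversely, choose a solution of the old instance with the fewest vertices $v$ whose increment is not in $I'(v)$. Suppose there is such a vertex $v$, with increment $t$. Then $v$ is satisfied and $v\notin M_t$, so $|M_t|=2s+2\Delta^2$. Fewer than $2s$ vertices of $M_t$ are touched, and at most $2\Delta^2$ are blocked for $v$. By Lemma 3, $v$ can hand over $t$ to a vertex of $M_t$, which contradicts our choice. Hence the solution respects $I'$ and touches only $C$.

There are $O(\Delta^2)$ sets $M_t$, each of size $O(\Delta^2)$. There are $O(\Delta^2)$ unsatisfied vertices, each with $O(\Delta^2)$ entries. Finally, $D[C]$ has at most $\Delta|C|$ arcs. ∎

For the lower bound we compose $T^5$ instances. They are placed in $T^3$ graphs from Lemma 4, but only $T^2$ different increments are available to tell these graphs apart. We therefore let the increments select a group of $T$ graphs, and let *guards* exclude all but one graph of the group.

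**Construction 6.** Divide the inputs among graphs $H_{j,i,\ell}$, $(j,i,\ell)\in[T]^3$, as in Lemma 4. The graph $G$ is their disjoint union together with guards $g_{j,i,\ell}$, *keys* $c_{j,i}$, and the following edges:

1. $g_{j,i,\ell}$ is adjacent to all vertices of $H_{j,i,\ell}$;
2. $g_{j,i,\ell}$ is adjacent to $g_{j,i',\ell'}$ if $i\ne i'$ and $|\ell-\ell'|\le2$;
3. $c_{j,i}$ is adjacent to $g_{j,i',1}$ and $g_{j,i',2}$ if $i\ne i'$.

The maximum degree of $G$ is at most $\eta+6T$. Let $K_j$ be the set of guards with first index $j$, let $Q_{j,i}=\bigcup_\ell V(H_{j,i,\ell})$, and let $p=T-1$. A *selection* is an independent set that consists, for some $j$ and $i$, of $p$ guards from $K_j$, the key $c_{j,i}$, and $\kappa$ vertices from $Q_{j,i}$.

**Lemma 7.** *$G$ has a selection if and only if some input is a yes-instance.*

*Proof.* An independent set of size $\kappa$ in $H_{j,i,\ell}$ forms a selection together with $c_{j,i}$ and the guards $g_{j,i,\ell'}$, $\ell'\ne\ell$.

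Conversely, by rule 2, the guards of a selection have distinct third indices, so they miss exactly one value $\ell$. Consecutive values that do occur differ by at most two. Hence, by rule 2 again, all guards have the same second index. One of the values $1,2$ occurs, so by rule 3 this index is the index $i$ of the key. By rule 1, the remaining $\kappa$ vertices lie in $H_{j,i,\ell}$, and Lemma 4 applies. ∎

**Construction 8.** Put
$$h=\kappa+1,\qquad q=p+h,\qquad R=hT,\qquad N=10hR,\qquad W=N+2R+1.$$
Give each vertex $v$ of $G$ a label
$$(\alpha_v,\beta_v)=\begin{cases}(hj,\;W-hj)&\text{if }v\in K_j,\\(hj,\;3i)&\text{if }v\in Q_{j,i},\\(hj,\;3i+1)&\text{if }v=c_{j,i}.\end{cases}$$
Since $h\ge5$, non-guards have $\beta_v\le R$. The digraph $D$ is the disjoint union of the bidirected graph $G$ and a bidirected clique on $N+W$ *anchors*. The allowed increments are:

- $(0,0)$ and $(q-1+N+\alpha_v,\;q-1+\beta_v)$ for $v\in V(G)$;
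- only $(0,q)$ for $N$ anchors;
- only $(p,0)$ for $N$ further anchors;
- only $(p+1,0)$ for one anchor $z$;
- $(0,q)$, $(q,0)$, and $(p,0)$ for the remaining $2R$ anchors, the *switches*.

The budget is $s=q(q-1)+qN+pW+2hR+1$.

**Lemma 9.** *The constructed instance is a yes-instance if and only if $G$ has a selection.*

*Proof.* Let $Z$ be a selection with indices $j,i$, so that $|Z|=q$. Insert the following arcs:

- all arcs within $Z$;
- arcs to all of $Z$ from the first $N$ anchors and from $hj$ switches;
- arcs from all of $Z$ to $3i$ other switches;
- arcs from the guards of $Z$ to all remaining anchors;
- the arc from the key of $Z$ to $z$.

All increments are allowed, and at most $q(q-1)+qN+pN+(p+1)+2Rq=s$ arcs are used.

Conversely, let $S$ be a solution and let $Z$ be the set of touched vertices of $G$. Call an anchor a *sender* if its increment is $(0,q)$, and a *receiver* otherwise. Let $a\le2R$ switches be senders. Then there are $N+a$ senders and $W-a$ receivers.

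Since the anchors form a clique, every arc of $S$ at an anchor has its other end in $Z$. In particular, $|Z|=q+y$ with $y\ge0$. Let $Z$ contain $p'=p-x$ guards. Let $\mu$ arcs of $S$ lie within $Z$, and let $P\ge p(W-a)$ arcs of $S$ enter receivers. Counting the arcs that enter and leave vertices of $Z$ gives
$$\sum_{v\in Z}(q-1+N+\alpha_v)=\mu+q(N+a),\tag{1}$$
$$\sum_{v\in Z}(q-1+\beta_v)=\mu+P.\tag{2}$$

*Step 1: $x\ge0$.* At least $qN+pW+1$ arcs of $S$ are incident to anchors, so $\mu\le q(q-1)+2hR$. The right-hand sides of (1) and (2) add up to
$$|S|+\mu\le q(2q-2+N)+pW+4hR+1.$$
The left-hand sides add up to at least $q(2q-2+N)+p'W$. Since $W>4hR+1$, we get $p'\le p$.

*Step 2: $x=y=0$.* A guard $v\in Z$ can send arcs only to the $q+y-1$ other vertices of $Z$ and to the $W-a$ receivers. As $\beta_v=W-\alpha_v$, this gives
$$\alpha_v\ge a-y.\tag{3}$$
Thus $\alpha_v-\beta_v\ge2a-2y-W$ for the guards in $Z$. Each of the $h+x+y$ other vertices of $Z$ has $\alpha_v-\beta_v\ge-R$. Subtracting (2) from (1), we obtain
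$$(q+y)N+p'(2a-2y-W)-(h+x+y)R\le q(N+a)-p(W-a).$$
Since $p+q-2p'=h+2x$ and $a\le2R$, it follows that
$$y\,(N-2p'-R)+x\,(W-5R)\le3hR.$$
Both coefficients exceed $3hR$, because $p'\le p<R$ and $N=10hR$. Hence $x=y=0$.

*Step 3: $Z$ is independent.* Now $|Z|=q$, so every sender sends an arc to every vertex of $Z$. A guard in $Z$ receives at most $q-1+N+a$ arcs, so (3) yields $\alpha_v=a$. Therefore all guards in $Z$ lie in one set $K_j$, where $a=hj$. Moreover, each of them sends an arc to every other vertex of $Z$ and to every receiver.

A non-guard $v\in Z$ thus receives $N+a+p+e$ arcs, where $e\in\{0,\dots,h-1\}$ counts those from other non-guards. This means $\alpha_v=a-(h-1-e)$. Both $\alpha_v$ and $a$ are multiples of $h$, so $\alpha_v=hj$ and $e=h-1$. Hence $S$ contains all arcs within $Z$, and $Z$ is independent in $G$.

*Step 4: $Z$ is a selection.* Each non-guard $v\in Z$ sends exactly $\beta_v$ arcs to receivers. The receivers with increment $(p,0)$ are already saturated by the guards. Those with increment $(q,0)$, say $b$ many, receive an arc from every vertex of $Z$. The anchor $z$ receives an arc from exactly one non-guard.

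So $\kappa$ non-guards have $\beta_v=b$ and one has $\beta_v=b+1$. For non-guards, $\beta_v$ is $0$ or $1$ modulo $3$, which forces $b=3i$ for some $i$. The $\kappa$ vertices therefore lie in $Q_{j,i}$, and the last one is $c_{j,i}$. ∎

**Theorem 10.** *Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, DDConC has no compression with $O(\Delta^{5-\varepsilon})$ bits, and no kernel with $O(\Delta^{4-\varepsilon})$ vertices and parameter $O(\Delta)$. This holds even for $\Delta=r$ and lists of size at most three.*

*Proof.* In Construction 8, all degrees and increments are $O(\eta+N)$, so $r=O(T\nu^2)$. The first claim follows from Lemmas 7 and 9 and Theorem 1 with $d=5$.

For the second claim, assume $\varepsilon<1$ and apply Theorem 5 to the output of such a kernel. The result has $O(\Delta^{5-\varepsilon})$ arcs and $O(\Delta^4)$ list entries. It can thus be written with $O(\Delta^{5-\varepsilon}\log\Delta)$ bits, which contradicts the first claim. ∎

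### 4.2 Digraph Degree Sequence Completion

> **Digraph Degree Sequence Completion (DDSeqC)**
> **Input:** A digraph $D=(V,A)$ and a multiset $\sigma$ of $|V|$ nonnegative integer tuples.
> **Question:** Is there an insertion set $S$ such that the degrees of $D+S$ form the multiset $\sigma$?

Here $\Delta$ is the largest entry in $\sigma$. The following variant of the dummy construction in [3, 10] lets us prescribe the initial degrees while keeping the parameter small.

**Lemma 11.** *Let $D_0=(V_0,A_0)$ be a digraph, let $\Lambda\ge 1$, and let $\deg_{D_0}(v)\le\delta(v)\le(\Lambda,\Lambda)$ for all $v\in V_0$. Let $\sigma_0$ be a multiset of $|V_0|$ tuples with entries at most $\Lambda$. One can compute a DDSeqC instance with $O(|V_0|+\Lambda)$ vertices and parameter at most $2\Lambda+1$, in time polynomial in $|V_0|+\Lambda$, with the following property. It is a yes-instance if and only if, for some insertion set $S$ of $D_0$, the tuples $\delta(v)+\deg_S(v)$ form the multiset $\sigma_0$.*

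*Proof.* Split $V_0$ into $\lceil|V_0|/\Lambda\rceil$ groups of at most $\Lambda$ vertices. For each group, add a bidirected clique on $\Lambda+2$ dummy vertices. Raise each $v\in V_0$ to degree $\delta(v)$ by arcs from and to the clique of its group. The dummies have in- and outdegrees between $\Lambda+1$ and $2\Lambda+1$. Add their degrees to $\sigma_0$.

In any solution, the dummies must take exactly the added tuples, because their indegrees exceed $\Lambda$. Comparing sums shows that no dummy is touched. ∎

To save a further factor of $\Delta$ compared with Theorem 5, we show that a vertex never needs to jump over many unused vertices. Consequently, only few blocks require a large reserve.

**Theorem 12.** *DDSeqC has a kernel with $O(\Delta^3)$ vertices, $O(\Delta^4\log\Delta)$ bits, and parameter at most $2\Delta+1$.*

*Proof.* We reject unless the first and second entries of $\sigma$ have the same sum $|A|+s$ for some $s\ge0$. Every solution then has exactly $s$ arcs. By bipartite matching, we test whether the tuples of $\sigma$ can be assigned bijectively to the vertices so that each $v$ gets a tuple at least $\deg_D(v)$. If not, we reject. If so and $s\ge\Delta(\Delta+1)$, we accept by Lemma 2. From now on, $s<\Delta(\Delta+1)$.

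*The retained vertices.* For $0\le c\le2\Delta$, let
$$f(c)=\#\{v\in V:|\deg_D(v)|\le c\}-\#\{t\in\sigma:|t|\le c\}.$$
Under any assignment as above, exactly $f(c)$ vertices move from total degree at most $c$ to total degree greater than $c$. Hence $f(c)\ge0$ and $\sum_c f(c)=2s$. Moreover, a solution touches at most $f(|d|)$ vertices of the block of $d$. It therefore leaves at least
$$\rho(d)=\max\{0,\lambda_D(d)-f(|d|)\}$$
of them untouched.

Call a nonzero increment $t$ *short at $d$* if $d+t\le(\Delta,\Delta)$ and
$$\sum_{\substack{d\le d'\le d+t\\ d'\notin\{d,\,d+t\}}}\rho(d')\le|t|\Delta.\tag{4}$$
Let $\ell(d)$ be the largest $|t|$ over all $t$ that are short at $d$, or $0$ if there is none. Let $C$ contain $\min\{\lambda_D(d),\,f(|d|)+\ell(d)\Delta\}$ vertices from the block of each $d$.

*If there is a solution, then one touches only $C$.* Choose a solution with as many touched vertices as possible and, subject to this, as few as possible outside $C$. Let $v$ be touched, with degree $d$ in $D$ and increment $t$.

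Suppose that $t$ is not short at $d$. Then (4) fails, so some untouched vertex $w$ that is not blocked for $v$ has a degree $d'\notin\{d,d+t\}$ with $d\le d'\le d+t$. Let $v$ hand over $d+t-d'$ to $w$. Now $v$ ends at $d'$ and $w$ ends at $d+t$. The degree sequence is unchanged and both vertices are touched, which contradicts our choice. Hence $|t|\le\ell(d)$.

Suppose that $v\notin C$. Then $C$ contains $f(|d|)+\ell(d)\Delta$ vertices of its block. Fewer than $f(|d|)$ of them are touched, and at most $\ell(d)\Delta$ are blocked for $v$. Handing over all of $t$ to one of the others again contradicts our choice.

*The size of $C$.* With $m(d)=\min\{\rho(d),\ell(d)\Delta\}$, we have
$$|C|\le\sum_d f(|d|)+\sum_d m(d).$$
The first sum is at most $2s(\Delta+1)$. For each $d$ with $\ell(d)>0$, fix a short increment $(a,b)$ with $a+b=\ell(d)$. Call $d$ *horizontal* if $a\ge b$, and *vertical* otherwise.

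Consider the degrees with a fixed second coordinate. Let $d$ be the leftmost horizontal one, with increment $(a,b)$. Then $m(d)\le2a\Delta$. By (4), the degrees $d+(1,0),\dots,d+(a-1,0)$ together contribute at most $2a\Delta$ as well. Continue with the leftmost horizontal degree at or after $d+(a,0)$.

The values $a$ met in this scan add up to at most $\Delta$. So the horizontal degrees of one row contribute at most $4\Delta^2$. The same argument applies to the vertical degrees of a column. Altogether,
$$|C|\le2s(\Delta+1)+8\Delta^2(\Delta+1)=O(\Delta^3).$$

*The kernel.* Obtain $\sigma_0$ from $\sigma$ by removing one copy of $\deg_D(v)$ for each $v\notin C$. If this is impossible, then no solution touches only $C$, and we reject. Otherwise, apply Lemma 11 to $D[C]$, $\delta=\deg_D$, $\sigma_0$, and $\Lambda=\Delta$. The result is equivalent to the input and has $O(\Delta^3)$ vertices and $O(\Delta^4)$ arcs. ∎

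**Theorem 13.** *Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, DDSeqC has no compression with $O(\Delta^{4-\varepsilon})$ bits, and no kernel with $O(\Delta^{3-\varepsilon})$ vertices and parameter $O(\Delta)$.*

*Proof.* An instance with $n$ vertices and parameter $O(\Delta)$ is trivial or can be written with $O(n\Delta\log(n\Delta))$ bits. So it suffices to prove the first claim, for which we apply Theorem 1 with $d=4$.

Divide $T^4$ inputs among $T^2$ graphs as in Lemma 4. Join each of these graphs completely to $\kappa-1$ new, pairwise nonadjacent vertices. Its independence number is now $\kappa$ if it contains a yes-instance, and $\kappa-1$ otherwise. Form $G_1,\dots,G_T$, each the disjoint union of $T$ of these graphs, and let $p=T(\kappa-1)+1$. Then some input is a yes-instance if and only if some $G_j$ has an independent set of size $p$.

The digraph $D_0$ consists of the bidirected graphs $G_j$, of $p$ *starters*, and of a bidirected clique on $T$ *left* and $T$ *right anchors*. In addition, every starter has an arc to every left anchor and an arc from every right anchor. All in- and outdegrees are at most $L=\eta+\kappa+2T+p$. Put $b=4p-2+T$ and
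$$o=(L,L),\qquad e_j=o+(2p-1+j,\;2p-1+T-j),\qquad e_*=o+(b,b),\qquad u=(L+b+1,\;L).$$
Let $\delta$ equal $o$ on the starters, $e_j$ on $G_j$, and $u$ on the anchors. Let $\sigma_0$ contain $|V(G_j)|$ copies of each $e_j$, $p$ copies of $e_*$, and $T$ copies each of $u$ and $u+(p,p)$. Lemma 11 yields an instance with parameter $O(T\nu^2)$.

Suppose that $G_j$ has an independent set $I$ of size $p$. Insert all arcs among the $2p$ vertices of $I$ and the starters. Give each of $j$ left anchors arcs to all starters and from all of $I$. Give each of $T-j$ right anchors arcs from all starters and to all of $I$. The starters end at $e_j$, the vertices of $I$ end at $e_*$, and $T$ anchors end at $u+(p,p)$. This realizes $\sigma_0$.

Conversely, consider a solution. Because of their indegrees, the anchors take all copies of $u$ and $u+(p,p)$. So exactly $T$ anchors are touched, each with increment $(p,p)$. The tuples $e_j$ are pairwise incomparable, so every touched vertex of some $G_j$ ends at $e_*$. Thus the set $Z$ of touched non-anchors has at most $2p$ elements.

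Comparing $\sigma_0$ with $\delta$ shows that the vertices of $Z$ receive $pb$ new arcs. Exactly $pT$ of these come from anchors, since no arc can be inserted between two anchors. Hence $p(b-T)=2p(2p-1)$ new arcs lie within $Z$. It follows that $|Z|=2p$ and that all arcs within $Z$ are inserted. So $Z$ consists of the starters and an independent set $I$ of size $p$ in $\bigcup_jG_j$. The vertices of $I$ take all copies of $e_*$.

Let $a$ left anchors be touched. A starter that ends at $e_j$ receives $j$ new arcs from anchors and sends $T-j$ new arcs to anchors. The former can only come from touched left anchors, and the latter can only go to touched right anchors. Thus $j\le a$ and $T-j\le T-a$, so all starters end at $e_a$. For each $j$, the number of starters that end at $e_j$ equals $|I\cap V(G_j)|$. Hence $I\subseteq V(G_a)$. ∎

### 4.3 Degree Anonymity

A multiset is *$k$-anonymous* if each of its elements occurs at least $k$ times. A digraph is $k$-anonymous if its multiset of degrees is.

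> **Digraph Degree Anonymity (DDA)**
> **Input:** A digraph $D$ and positive integers $k,s$.
> **Question:** Is there an insertion set $S$ with $|S|\le s$ such that $D+S$ is $k$-anonymous?

> **Numbers Only Digraph Degree Anonymity (#DDA)**
> **Input:** A multiset $\sigma$ of nonnegative integer tuples and positive integers $k,s$.
> **Question:** Can $\sigma$ be made $k$-anonymous by increasing entries, by exactly $s$ in total in each coordinate?

The kernelization of [3] needs a polynomial-time algorithm for the number problem. We show that none exists unless $\mathrm P=\mathrm{NP}$. The proof also yields the known NP-hardness of DDA, which we use later.

**Theorem 14.** *For $k=3$, DDA is NP-hard, and #DDA is NP-hard even if $\sigma$ is the degree sequence of a digraph.*

*Proof.* Satisfiability is NP-hard for formulas with a planar incidence graph in which each clause has two or three literals and each variable occurs twice positively and once negatively [6]. Such an incidence graph can be drawn in polynomial time in a grid of polynomial size, with internally disjoint grid paths as edges [13]. We call these paths *wires* and scale the drawing by 20.

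*Construction.* Number the points of each wire $0,1,2,\dots$, starting at its variable. Let "aside" mean up if the wire starts horizontally, and right otherwise. Make two modifications:

- On every wire, replace the piece from point 6 to point 8 by a detour that goes two steps aside, two along, and two back. The detour contains a *corner*, that is, a vertex whose two edges lead left and down.
- On every wire of a negative occurrence, attach to point 2, the *negator*, a pendant unit edge that leads aside.

The resulting grid graph has $m$ unit edges, no two of which are opposite sides of a unit square. Give weight $0$ to variables and negators, weight $3$ to the ends of pendant edges, and weight $2$ to all other vertices.

The multiset $P$ contains as many copies of the *vertex tuple* $3z$ as the weight of $z$. For each edge $\{z,z+e\}$ with $e\in\{(1,0),(0,1)\}$, it also contains the *edge tuple* $3z+e$. The tuples *at $z$* are the copies of $3z$ and the tuples of the edges incident to $z$.

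A *grouping* partitions $P$ into groups of size at least three, each with a target $t$ such that $t\ge u$ for all its members $u$. A member $u$ costs $|t-u|$. Its *excess* is its cost if it is a vertex tuple, and its cost minus two if it is an edge tuple.

*Every group has total excess at least zero. In case of equality, all members are at one vertex $z$, and there are exactly three of them unless $t=3z$.* We distinguish three cases modulo 3.

- **$|t|\equiv0$.** No excess is negative. Equality requires that vertex tuples equal $t$ and that edge tuples cost two. At most two edge tuples cost two, so the group contains a vertex tuple and $t=3z$. The edges involved lead left or down from $z$.
- **$|t|\equiv1$.** Only an edge tuple equal to $t$ has negative excess, namely $-2$. All other members have excess at least $1$. For equality, $t$ is an edge tuple, say $3z+(1,0)$, and there are exactly two further members. They are among $3z$, $3z+(-2,0)$, $3z+(0,-2)$, and $3z+(1,-3)$. The last does not exist, as its edge would be opposite to that of $t$.
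- **$|t|\equiv2$.** Only $t-(1,0)$ and $t-(0,1)$ can have negative excess, namely $-1$. All other members have excess at least $2$. For equality, both are present, so $t=3z+(1,1)$, and there is exactly one further member. It is $3z$, $3z+(-2,0)$, or $3z+(0,-2)$, since $3z+(1,-3)$ and $3z+(-3,1)$ are excluded as before.

Hence every grouping costs at least $2m$.

*A grouping of cost $2m$ yields a satisfying assignment.* Direct each edge towards the vertex $z$ of its group. Every vertex of weight $2$ then has an entering edge. Every vertex of weight $0$ has no or three entering edges. Point 1 of a wire has exactly one entering edge, since a group of size four at it would need edges leading left and down.

Set a variable to true if no edge enters it. Every clause has an entering edge, and we follow its wire backwards through the vertices of weight $2$. On a positive wire we reach an edge that leaves the variable, so the variable is true. On a negative wire we reach an edge that leaves the negator. Then the negator's edge to point 1 leaves it too, so the first edge of the wire enters the variable, which is false. In both cases the clause is satisfied.

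*A satisfying assignment yields a grouping of cost $2m$.* Direct the edges as follows:

- For a true variable, direct its positive wires towards their clauses, and direct both parts of its negative wire and the pendant edge towards the negator.
- For a false variable, use the opposite directions.
- For each clause, keep one entering wire. Reverse every other entering wire between the clause and the corner of its detour.

At each vertex, group the vertex tuples with the tuples of the entering edges, and use the componentwise maximum as the target. A vertex of weight $2$ with one entering edge costs $2$, and a corner with two costs $4$. A vertex of weight $0$ with three entering edges costs $6$. A pendant end costs $2$ or $0$, according to whether its edge enters it. The total is $2m$, and no entry grows by more than $3$.

*The instances.* Translate $P$ so that all its tuples $(a,b)$ satisfy $4m+1<a<b-4m$. Let $P'$ arise from $P$ by exchanging the coordinates. Let $D$ be a disjoint union of stars whose centres have the degrees in $P\cup P'$ and whose leaves have degree $(0,1)$ or $(1,0)$. Put $\sigma$ equal to the degree sequence of $D$, $k=3$, and $s=2m$.

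A solution of either problem increases the entries by at most $4m$ in total. It therefore cannot make tuples equal that come from two of the three parts $P$, $P'$, and the leaves. So $P$ or $P'$ has a grouping of cost at most $2m$, and the formula is satisfiable.

Conversely, the grouping above and its mirror image increase each coordinate by exactly $2m\ge12$. This solves #DDA. Lemma 2, applied with $\Delta=3$ to the arcless digraph on the centres, gives a solution of DDA. ∎

Nevertheless, DDA has a polynomial kernel, even for the smaller parameter $\Delta_D$. In [3], the degrees in a minimum solution are bounded by $O(k\Delta_D^2)$. We remove the dependence on $k$ by observing that every new degree has to be paid for $k$ times. For the rest of this section, $\Delta$ abbreviates $\Delta_D$. We assume $\Delta\ge1$ and $k\le n$, as the other cases are trivial.

**Lemma 15.** *If $S$ is a smallest insertion set such that $D+S$ is $k$-anonymous, then $\Delta_{D+S}\le89\Delta^3$.*

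*Proof.* We may assume $n\ge8\Delta+6$. Let $U$ initially be the union of all blocks with fewer than $k$ vertices. While $|U|<6k+8\Delta+6$ and $U\ne V$, pick a block with vertices outside $U$. Add $k$ of these vertices to $U$ if there are at least $2k$, and add all of them otherwise. At the end, every block has no or at least $k$ vertices outside $U$, and
$$8\Delta+6\le|U|\le\max\{(\Delta+1)^2k,\;8k+8\Delta+6\}\le22k\Delta^2.$$

We change only the degrees in $U$. Every vertex of $U$ gets target outdegree $3\Delta+1$. To balance the increments, the target indegrees must sum to
$$M=(3\Delta+1)|U|+\sum_{v\in U}\bigl(\deg^-_D(v)-\deg^+_D(v)\bigr).$$
If $U=V$, the last sum vanishes, and we give every vertex target indegree $3\Delta+1$.

Otherwise $|U|\ge6k$. Write $M=g|U|+e$ with integers $2\Delta+1\le g\le4\Delta+1$ and $|e|\le|U|/2$. Give target indegree $g+1$ to $k+\max\{e,0\}$ vertices, and $g-1$ to $k+\max\{-e,0\}$ vertices. Give $g$ to the remaining $|U|-2k-|e|\ge k$ vertices.

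In both cases the resulting degrees are $k$-anonymous, at least the original degrees, and at most $4\Delta+2$ in each entry. They require at least $(2\Delta+1)|U|\ge(4\Delta+2)(4\Delta+3)$ arcs, so Lemma 2 realizes them. Hence
$$|S|\le(3\Delta+1)|U|\le88k\Delta^3.$$
If some vertex has in- or outdegree $\Delta+j$ in $D+S$, then at least $k$ vertices do. Thus $kj\le|S|$, and $j\le88\Delta^3$. ∎

**Theorem 16.** *DDA is solvable in $2^{\Delta_D^{O(1)}}n^{O(1)}$ time and has a polynomial kernel with respect to $\Delta_D$.*

*Proof.* Assume $s\le n^2$. Put $\xi=89\Delta^3$, $\theta=\xi(\xi+1)$, and $s_0=\min\{s,\theta\}$. By Lemmas 2 and 15, we have a yes-instance if and only if one of the following holds.

**(a)** There is a solution with at most $s_0$ arcs.

**(b)** The following system, taken from [3] up to the bounds on the sum, has a solution in integers $x_{d,t}\ge0$ and $u_t\in\{0,1\}$, where $(0,0)\le d\le t\le(\xi,\xi)$:
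$$\sum_t x_{d,t}=\lambda_D(d)\ \ \text{for all }d,\qquad ku_t\le\sum_d x_{d,t}\le nu_t\ \ \text{for all }t,$$
$$\theta\le\sum_{d,t}(t^--d^-)\,x_{d,t}=\sum_{d,t}(t^+-d^+)\,x_{d,t}\le s.$$

Let $C$ contain $s_0(\Delta+2)$ vertices of each block, or the whole block if it is smaller. In a solution as in (a), fewer than $2s_0$ other vertices are touched besides a given touched vertex, and at most $s_0\Delta$ are blocked for it. So, by Lemma 3, touched vertices outside $C$ can hand over their increments to vertices of $C$ in the same block.

Hence (a) can be decided from $D[C]$, the original degrees of the vertices of $C$, the numbers $\lambda_D(d)$, $k$, and $s_0$. Brute force takes $2^{\Delta^{O(1)}}n^{O(1)}$ time. The system in (b) has $\Delta^{O(1)}$ variables. An integer linear program with $N$ variables is solvable in $N^{O(N)}$ times polynomial time [12]. The total running time is thus $2^{\Delta^c}n^{O(1)}$ for some constant $c$.

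For the kernel we use a standard case distinction. If $n\ge2^{\Delta^c}$, then this algorithm runs in polynomial time, and we output a trivial instance. Otherwise, all numbers above have $\Delta^{O(1)}$ bits. The data needed for (a) and (b), with $\xi$ in unary, then form a string of length $\Delta^{O(1)}$. Deciding from this string whether (a) or (b) holds is a problem in NP. By Theorem 14, it reduces to DDA in polynomial time, which gives an equivalent DDA instance of size $\Delta^{O(1)}$ (compare [2]). ∎

## 5 Conclusion

Although DDConC and DDSeqC had the same known kernel bound, their optimal kernels differ. Assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, the optimal exponent of the bit size is five for degree lists and four for a prescribed degree sequence. For DDA, a polynomial kernel exists even though the number problem is strongly NP-hard. We did not optimize the degree of that polynomial, and determining it remains open. It would also be interesting to obtain tight bounds for the undirected problems of [9, 10].
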